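\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\blacksquare$\par\medskip}
\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\newtheorem{claim}{Claim}

\title{Autohomeomorphisms Trivial Off a Finite Set}
\author{Claude}
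\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming only the consistency of ZFC, it is shown that
$\beta\omega\setminus\omega$ can have a nontrivial autohomeomorphism
although each of its autohomeomorphisms is trivial away from finitely many
points. In the model the whole group is generated by the trivial
autohomeomorphisms and one involution, Martin's Axiom holds, and the
continuum is any prescribed regular cardinal above $\aleph_1$.
\end{abstract}

\section{Introduction}

An autohomeomorphism of $\omega^*=\beta\omega\setminus\omega$, or the dual
automorphism of $\pow(\omega)/\mathrm{fin}$, is called {\em trivial} when it
comes from a bijection between two cofinite sets of integers. The trivial
ones form a subgroup $\Triv$ of the group $\Aut$ of all autohomeomorphisms.
Under CH the group $\Aut$ has $2^{\cc}$ elements \cite{rudin}, whereas
Shelah \cite{shelah} found a model in which $\Aut=\Triv$. This equality
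follows from PFA \cite{ss88} and from the Open Colouring Axiom
\cite{vel,dfv}, and Dow \cite{dow} has shown it to be consistent with
MA${}+\cc>\aleph_2$.

How little nontriviality can there be if there is any at all?
Veli\v{c}kovi\'c \cite{vel} extended a model of PFA to a model of
MA${}+\cc=\aleph_2$ with a nontrivial autohomeomorphism. The main theorem of
Shelah and Stepr\={a}ns in \cite{ss94} is that every autohomeomorphism in
that model is somewhere trivial. Stepr\={a}ns \cite{step} improved this to
triviality on a dense $P$-ideal, and also showed that a nontrivial
autohomeomorphism can exist when $|\Aut|=\cc$. Dow and Shelah
\cite[Lemma 1.1]{ds2} extract from these papers that the ideal contains all
but countably many members of any almost disjoint family. The Sacks and
Mathias models, in which MA fails, also have nontrivial autohomeomorphisms
but no nowhere trivial ones; see \cite{bd}.

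These results make the set of points where an autohomeomorphism is
nontrivial nowhere dense. Hart and van Mill \cite[Question 4]{hvm} ask
whether this set can always be {\em finite} without always being empty. In
the comments on their Question 1 they also ask whether the number of
elements which must be added to $\Triv$ to generate $\Aut$ can be finite and
not zero. The purpose of this paper is to answer both questions positively.
Theorem~\ref{main} provides, for each regular $\kappa\geq\aleph_2$, a ccc
extension of the constructible universe $\LL$ in which
\begin{itemize}
\item MA holds and $\cc=\kappa$,
\item there is an involution $\theta\in\Aut$ which is nontrivial at exactly
one point,
\item every autohomeomorphism is a trivial one followed by finitely many
copies of $\theta$ with disjoint supports.
\end{itemize}
No large cardinal is used. It is explained in the last section that the
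number of points of nontriviality cannot be bounded and that no other value
of $\cc$ is possible.

Some definitions are needed to make this precise. The relations $=^*$ and
$\subseteq^*$ are equality and inclusion modulo finite sets, $A^*$ is the set
of free ultrafilters containing $A$, and $h(v)$ is the image of the
ultrafilter $v$ under the function $h$.

\begin{defin}
An autohomeomorphism $\varphi$ is trivial on $A\subseteq\omega$ if there is a
one-to-one function $h$ from a cofinite subset of $A$ to $\omega$ such that
$\varphi(v)=h(v)$ for all $v\in A^*$. These sets $A$ form a possibly improper
ideal $\JJ(\varphi)$. The set of points of nontriviality of $\varphi$ is
$$N(\varphi)=\omega^*\setminus\bigcup\{A^*:A\in\JJ(\varphi)\}.$$
\end{defin}

By compactness, $A\in\JJ(\varphi)$ if and only if $A^*$ misses $N(\varphi)$.
So $N(\varphi)$ is finite exactly when $\JJ(\varphi)$ is an intersection of
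finitely many maximal ideals.

\begin{defin}
A lifting of $\varphi$ is a map $F:\pow(\omega)\to\pow(\omega)$ with
$F(x)^*=\varphi^{-1}[x^*]$ for all $x$. Suppose that $\varphi$, $F$ and
$B\subseteq\omega$ belong to a model $V$. A function $h:B\to\omega$ in an
extension of $V$ induces $\varphi$ on $B$ if
$$h^{-1}[x]=^*F(x)\cap B\quad\mbox{for all }x\in\pow(\omega)\cap V.$$
\end{defin}

Such an $h$ is finite-to-one, and finite changes in $h$ or $B$ are
immaterial. A composition of inducing functions induces the composition of
the autohomeomorphisms. Moreover, $\varphi$ is trivial on $B$ if and only if
it is induced on $B$ by a function which lies in $V$.

\begin{defin}
An open graph on a subspace $X$ of $\omega^\omega$ is a symmetric,
irreflexive, relatively open set $E\subseteq X^2$. A clique is a set any two
points of which are joined by $E$, and an independent set is one no two
points of which are.
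\end{defin}

Any such graph is the trace of an open graph on $\omega^\omega$. Three
classical facts will be used. The first is due to Kat\v{e}tov \cite{kat}, the
second is the finite form of the canonical Ramsey theorem of Erd\H{o}s and
Rado \cite{er}, and the third can be found in \cite[Theorem 5.2]{blass}.

\begin{lemma}\label{katetov}
If $v$ is an ultrafilter on $\omega$ and $f(v)=v$ then $f$ is the identity on
a set in $v$. Hence one-to-one functions $z$ and $z'$ with $z(v)=z'(v)$ agree
on a set in $v$.
\end{lemma}

\begin{lemma}\label{er}
For each $m$ there is $M$ such that, if $x$ is a function on the pairs from a
set of $M$ integers, then there is a subset of size $m$ on whose pairs $x(t)$
is a one-to-one function of $\pi(t)$, where $\pi$ is a constant, $\min$,
$\max$ or the identity.
\end{lemma}

\begin{lemma}\label{chop}
A subset of $\pow(\omega)$ is meagre if and only if there are
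$x\subseteq\omega$ and a partition of $\omega$ into finite intervals such that
no member of the set agrees with $x$ on infinitely many of the intervals.
\end{lemma}

The model will contain a ccc partial order $\QQ$ which selects one pair of
integers from each of infinitely many intervals, and $\theta$ will transpose
these pairs. An open colouring principle relative to $\QQ$ will imply that
{\em every} autohomeomorphism is induced by a function in the
$\QQ$-extension. Lemma~\ref{er} will then show how this function depends on
the pairs.

Several ingredients are adapted from earlier work. The partial order $\PP$
below is modelled on that of \cite{vel}, with a single transposition in each
interval in place of an arbitrary injection. The order $\QQ$ of finite
modifications and the sealing of its dense sets go back to \cite{ss94};
related towers are built by finite support iterations in
\cite{ss02,ds1,dow}. Lemma~\ref{tod} is a version of an argument of
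Todor\v{c}evi\'c \cite{tod}. Lemmas~\ref{borel} and \ref{tree} are relative
forms of results of Veli\v{c}kovi\'c \cite{vel} and Farah \cite{farah}. The
graph in Lemma~\ref{global} uses a device of Moore \cite{moore} as developed
by De Bondt, Farah and Vignati \cite{dfv}.

\section{The proof}

Partition $\omega$ into consecutive intervals $I_n$ with $|I_n|=n+2$, and let
$T_m=\prod_{n<m}[I_n]^2$. For sequences of sets, $q\leq p$ means that
$q(n)\subseteq p(n)$ for all $n$, and $q\leq^*p$ means that this holds for all
but finitely many $n$. If $s$ is a finite sequence then $p*s$ is the result of
replacing the first $|s|$ terms of $p$ by $s$.

\begin{defin}
The partial order $\PP$, ordered by $\leq$, consists of the sequences $p$
such that $p(n)\subseteq I_n$ and $|p(n)|\geq2$ for all $n$, and
$\sup_n|p(n)|=\infty$. The sets $p(n)$ are the blocks of $p$. Let
$$\Lambda(p)=\{n:|p(n)|>2\},\qquad U(p)=\bigcup_{n\in\Lambda(p)}p(n),\qquad
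U_2(p)=\bigcup_{n\in\Lambda(p)}[p(n)]^2.$$
\end{defin}

\begin{defin}
A tower is a $\leq^*$-decreasing sequence of elements $p_\xi$ of $\PP$,
beginning with $p_0=\langle I_n:n\in\omega\rangle$. Given a tower,
$\QQ_\alpha$ is the set of all $q\in\PP$ which differ in only finitely many
terms from some $p_\xi$ with $\xi<\alpha$. It is ordered by $\leq$.
\end{defin}

Two conditions $q,q'\in\QQ_\alpha$ are compatible exactly when
$|q(n)\cap q'(n)|\geq2$ for all $n$, so compatibility does not depend on
$\alpha$. A generic filter has the form $\{q:g\leq q\}$ for a unique
$g\in\prod_n[I_n]^2$, and $g$ itself will be called generic. If $s,s'\in T_m$
then $q\mapsto q*s'$ is an isomorphism from the conditions beginning with $s$
to those beginning with $s'$. Hence $g*s'$ is generic whenever $g$ is. In
particular, a statement with ground model parameters which is forced by one
condition is forced by all.

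\begin{defin}
A sequence $p\in\PP$ captures $D\subseteq\PP$ at $m$ if, for each $s\in T_m$,
there is $d\in D$ with $p*s\leq d$. It seals $D$ if it captures $D$ at
infinitely many $m$.
\end{defin}

\begin{lemma}\label{seal}
Let $D\subseteq\QQ_\alpha$.
\begin{enumerate}
\item If $D$ is predense and $m\in\omega$ then densely many conditions
capture $D$ at $m$.
\item If $\gamma<\alpha$ and $p_\gamma$ seals $D$, then every
$q\leq^*p_\gamma$ in $\QQ_\alpha$ seals $D$, and a finite subset of $D$ is
predense below $q$. In particular, $D$ is predense.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), start with any $q$ and treat each $s\in T_m$ in turn: extend $q*s$ to
a condition $q'$ below a member of $D$, and replace $q$ by $q'*(q\rest m)$.
For (2), note that $q*s\leq p_\gamma*s$ for all sufficiently long $s$. If $q$
captures $D$ at $m$, then any $r\leq q$ has an extension $r*s\leq q*s$ with
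$s\in T_m$, so one member of $D$ for each $s$ suffices. Finally, the
conditions $q\leq^*p_\gamma$ are dense.
\end{proof}

The next two lemmas will make it possible to add cliques by ccc forcing
without the help of CH. If $D\subseteq(\omega^\omega)^{n+1}$ and
$v\in(\omega^\omega)^n$, let $D[v]$ be the set of all $y$ such that
$v^\frown y$ is in the closure of $D$.

\begin{lemma}\label{tod}
Let $E$ be an open graph on $\omega^\omega$ and let $x_i\in\omega^\omega$ for
$i<\omega_1$. Suppose that $\mathcal D$ is a family of subsets of finite
powers of $\omega^\omega$ such that:
\begin{enumerate}
\item If $D\in\mathcal D$ and $i$ is sufficiently large, then $x_i$ belongs
to no independent set $D[v]$ with $v$ a tuple from $\{x_j:j<i\}$.
\item If $v_\nu$, for $\nu<\omega_1$, are tuples of the same positive length
from $\{x_i:i<\omega_1\}$, then there is an uncountable
$\Gamma\subseteq\omega_1$ such that $\{v_\nu:\nu\in\Gamma\}$ has a dense
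subset belonging to $\mathcal D$.
\end{enumerate}
Let $\KK$ consist of the finite $a\subseteq\omega_1$ such that
$(x_i,x_j)\in E$ for all distinct $i,j\in a$, ordered by reverse inclusion.
Then $\KK$ is ccc.
\end{lemma}
\begin{proof}
Let $a_\nu$, for $\nu<\omega_1$, be pairwise disjoint $n$-element subsets of
$\omega_1$, and let $v_\nu$ list the $x_i$ with $i\in a_\nu$ in increasing
order of $i$. It will be shown by induction on $n$ that there are
$\nu\neq\mu$ such that $v_\nu(k)$ is joined to $v_\mu(k)$ for every $k<n$.

There is nothing to prove for $n=0$. For tuples of length $n+1$, take $\Gamma$
and $D$ from (2). The last term of $v_\nu$ lies in $D[v_\nu\rest n]$ for
$\nu\in\Gamma$, so by (1) this set contains an edge for all but countably many
$\nu\in\Gamma$. Hence there are basic open sets $O$ and $O'$ with
$O\times O'\subseteq E$ which both meet $D[v_\nu\rest n]$ for uncountably many
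$\nu$. By the induction hypothesis, for two of these indices the tuples
$v_\nu\rest n$ and $v_\mu\rest n$ have neighbourhoods $G$ and $G'$ such that
each member of $G$ is joined coordinatewise to each member of $G'$. Both
$G\times O$ and $G'\times O'$ meet $D$, and this gives the two tuples
required.

Now take uncountably many conditions in $\KK$. They may be assumed to form a
$\Delta$-system whose parts $a_\nu$ outside the root have size $n$. It may
also be assumed that $v_\nu(k)\in O_k$ for fixed basic open sets satisfying
$O_k\times O_l\subseteq E$ for $k\neq l$. The indices $\nu$ and $\mu$ found
above then give compatible conditions.
\end{proof}

\begin{lemma}\label{stat}
Assume GCH and let $\kappa\geq\aleph_2$ be regular. Enumerate $H(\kappa)$ in
order type $\kappa$ and let $M_\alpha$ be the set of its first $\alpha$
elements. Let $S$ be the set of $\alpha<\kappa$ of cofinality $\omega_1$ with
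the following property: for each sequence $\langle y_\nu:\nu<\omega_1\rangle$
of elements of $M_\alpha$ there is an uncountable $\Gamma$ such that all
countable subsets of $\{y_\nu:\nu\in\Gamma\}$ belong to $M_\alpha$. Then $S$
is stationary.
\end{lemma}
\begin{proof}
If $\kappa=\lambda^+$ and $\lambda$ has countable cofinality, choose
uncountable regular cardinals $\lambda_n$ increasing to $\lambda$ and write
$M_\xi=\bigcup_nM^n_\xi$ with $|M^n_\xi|\leq\lambda_n$. Otherwise put
$M^n_\xi=M_\xi$. In either case GCH implies that, for countable
$C\subseteq\kappa$, the family
$$\bigcup_n\Big[\bigcup_{\xi\in C}M^n_\xi\Big]^{\leq\aleph_0}$$
has size less than $\kappa$. In a given club choose an increasing sequence
$\langle\alpha_i:i<\omega_1\rangle$ such that $M_{\alpha_i}$ includes this
family for $C=\{\alpha_j:j<i\}$, and let $\alpha$ be its supremum. Any
$\omega_1$-sequence of elements of $M_\alpha$ has uncountably many terms in
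$\bigcup_iM^n_{\alpha_i}$ for some $n$. So $\alpha\in S$.
\end{proof}

\begin{lemma}\label{model}
Let $\kappa\geq\aleph_2$ be regular in $\LL$. There is a ccc extension $V$ of
$\LL$ which satisfies MA${}+\cc=\kappa$ and contains a tower
$\langle p_\xi:\xi<\kappa\rangle$ such that, for $\QQ=\QQ_\kappa$:
\begin{itemize}
\item[\bf a.] Each dense Borel subset of $\PP$ contains $p_\alpha$ for
cofinally many $\alpha$.
\item[\bf b.] $\QQ$ is ccc, and any countably many predense subsets of $\QQ$
are sealed by a single $p_\alpha$.
\item[\bf c.] $\QQ$ forces that $\pow(\omega)\cap V$ is not meagre.
\item[\bf d.] If an open graph on $X\subseteq\omega^\omega$ has no uncountable
clique in $V$, then $\QQ$ forces that $X$ is the union of fewer than $\kappa$
independent sets.
\end{itemize}
\end{lemma}
\begin{proof}
Work in $\LL$, and let $S$ be as in Lemma~\ref{stat}. By Jensen's theorem
\cite{jensen}, $\lozenge(S)$ holds. So there are functions $f_\alpha$, for
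$\alpha\in S$, such that each $f:\kappa\to H(\kappa)$ satisfies
$f\rest\alpha=f_\alpha$ for stationarily many $\alpha\in S$. For each
$\alpha\in S$ fix an increasing cofinal sequence
$\langle\alpha_i:i<\omega_1\rangle$.

A finite support iteration $\langle\RR_\alpha:\alpha\leq\kappa\rangle$ will be
defined. The extension by $\RR_\alpha$ is denoted by $V_\alpha$, and $p_\alpha$
will belong to $V_{\alpha+1}$. The iterands will have dense subsets of size
less than $\kappa$, so it may be assumed that $\RR_\alpha\in H(\kappa)$ for
$\alpha<\kappa$. For limit $\alpha\leq\kappa$ let $\BB_\alpha$ be the dense
subset of $\RR_\alpha*\dot\QQ_\alpha$ consisting of the conditions
$(b,\dot p_\xi*s)$, where $\xi<\alpha$ and $s$ is a finite sequence of blocks.
Such a condition is identified with the triple $(b,\xi,s)$.

At a successor stage $\alpha$, bookkeeping presents a Borel subset of $\PP$
and a partial order of size less than $\kappa$, both coded in $V_\alpha$. Let
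$p_\alpha\in V_\alpha$ be an extension of $p_{\alpha-1}$ in the Borel set if
there is one, and let $p_\alpha=p_{\alpha-1}$ otherwise. Force with the partial
order if it is ccc. Since $\kappa^{<\kappa}=\kappa$, it can be arranged that
each such object in the final model is presented cofinally often.

At a limit stage $\alpha$ there are three steps.
\begin{enumerate}
\item Force with $\QQ_\alpha$, obtaining a generic $g_\alpha$. Thus
$V_\alpha[g_\alpha]$ is an extension of $\LL$ by $\BB_\alpha$.
\item Suppose that $\alpha\in S$ and that $f_\alpha(\xi)=(\dot E,\dot x_\xi)$
for all $\xi<\alpha$, where these are $\BB_\alpha$-names for an open graph on
$\omega^\omega$ and for points of $\omega^\omega$. Form the partial order
$\KK$ of Lemma~\ref{tod} from $E$ and the points $x_{\alpha_i}$. If $\KK$ is
ccc, then some condition forces its generic filter to be uncountable; force
below such a condition. In all other cases do nothing.
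\item Force with the pairs $(m,q)$ such that $m\in\omega$ and
$g_\alpha\leq q\in\QQ_\alpha$, where $(m',q')$ extends $(m,q)$ if $m'\geq m$,
$q'\leq q$ and $q'\rest m=q\rest m$. This order is $\sigma$-centred. Let
$p_\alpha$ be the union of the sequences $q\rest m$ for $(m,q)$ in the generic
filter.
\end{enumerate}
By genericity $p_\alpha\in\PP$. If $g_\alpha\leq q'\in\QQ_\alpha$ then any
$(m,q)$ has an extension forcing that $p_\alpha(n)\subseteq q'(n)$ for all
$n\geq m$. It follows that $p_\alpha\leq^*p_\xi$ for $\xi<\alpha$ and, by
Lemma~\ref{seal}(1), that
\begin{equation}\label{sealing}
p_\alpha\mbox{ seals every predense subset of }\QQ_\alpha
\mbox{ which belongs to }V_\alpha.
\end{equation}

It must be checked, by induction on limit $\alpha\leq\kappa$, that
$\QQ_\alpha$ is ccc in $V_\alpha$. If $\alpha$ has countable cofinality then
$\QQ_\alpha$ has a countable dense subset. Otherwise let $\dot D$ be an
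$\RR_\alpha$-name for a maximal antichain. Take a countable elementary
submodel $\mathfrak A$ of a large $H(\chi)$ containing everything relevant,
and put $\gamma=\sup(\mathfrak A\cap\alpha)<\alpha$. Let $D_0$ consist of the
members of $D$ of the form $p_\xi*s$ with $\xi\in\mathfrak A$. Since
$\RR_\alpha$ is ccc, each of its maximal antichains which belongs to
$\mathfrak A$ is included in $\mathfrak A$, and hence in $\RR_\gamma$. Applied
to antichains deciding whether $p_\xi*s\in D$, this gives $D_0\in V_\gamma$.
Applied to antichains naming a member of $D$ compatible with $p_\xi*s$, it
shows that each $p_\xi*s$ with $\xi\in\mathfrak A$ is compatible with a member
of $D_0$. So $D_0$ is predense in $\QQ_\gamma$. By (\ref{sealing}) and
Lemma~\ref{seal}(2) it is predense in $\QQ_\alpha$, and therefore $D=D_0$ is
countable.

Let $V=V_\kappa$. The bookkeeping gives MA${}+\cc=\kappa$ as usual. It also
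gives (a), because the existence of an extension of $p_{\alpha-1}$ in a given
Borel set is absolute between $V_\alpha$ and $V$. Countably many predense
subsets of $\QQ$ have countable predense subsets which all belong to some
$V_\gamma$ and are included in $\QQ_\gamma$, with $\gamma$ a limit. So (b)
follows from (\ref{sealing}).

Another consequence of (\ref{sealing}) is that if $g$ is $\QQ$-generic over
$V$ then it is $\QQ_\gamma$-generic over $V_\gamma$ for each limit
$\gamma<\kappa$. Any meagre Borel set of $V[g]$ is coded in $V_\gamma[g]$ for
some $\gamma$ of countable cofinality. A countable forcing does not make the
ground model reals meagre, and (c) follows. It also follows that the trace on
$\BB_\gamma$ of a $\BB_\kappa$-generic filter is $\BB_\gamma$-generic. Hence an
absolute statement about $\BB_\gamma$-names which is forced in $\BB_\kappa$ by
a condition of $\BB_\gamma$ is forced by it in $\BB_\gamma$ as well.

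To prove (d), suppose that $b\in\RR_\kappa$ forces that $\dot X$, with the
trace of an open graph $\dot E$ on $\omega^\omega$, is a counterexample. Work
below $b$. By the homogeneity of $\QQ$, it is forced in $\BB_\kappa$ that $X$
is not covered by fewer than $\kappa$ independent sets. So
$\BB_\kappa$-names $\dot x_\xi\in H(\kappa)$, for $\xi<\kappa$, can be chosen
recursively such that it is forced that $x_\xi\in X$ and
\begin{itemize}
\item[$(*)$] $x_\xi$ lies in no independent set $D[v]$, where $D$ is the value
of a name in $M_\xi$ and $v$ is a tuple from $\{x_\eta:\eta<\xi\}$.
\end{itemize}
Since $\QQ$ is ccc, there is an $\RR_\kappa$-name $\dot C_\xi\in H(\kappa)$ for
a countable subset of $X$ which is forced to contain $x_\xi$. For a club of
$\alpha$ the following hold: $b\in\RR_\alpha$; for $\xi<\alpha$, both $\dot E$
and $\dot C_\xi$ are $\RR_\alpha$-names and $\dot x_\xi$ is a
$\BB_\alpha$-name; and $(\dot t,c)\in M_\alpha$ whenever $c\in\BB_\alpha$ and
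$\dot t$ is the canonical name for a tuple of points $x_\xi$ with
$\xi<\alpha$. Choose such an $\alpha\in S$ with
$f_\alpha(\xi)=(\dot E,\dot x_\xi)$ for all $\xi<\alpha$.

Evaluate these names in $V_\alpha[g_\alpha]$. By the remark on absolute
statements, $x_\xi\in C_\xi\subseteq X$ for $\xi<\alpha$, and $(*)$ holds for
the $\BB_\alpha$-names in $M_\xi$. Let $\mathcal D$ consist of the subsets of
finite powers of $\omega^\omega$ which are values of $\BB_\alpha$-names in
$M_\alpha$. Then the points $x_{\alpha_i}$ satisfy hypothesis (1) of
Lemma~\ref{tod}.

For hypothesis (2), let $c\in\BB_\alpha$ force that
$\langle\dot v_\nu:\nu<\omega_1\rangle$ is a sequence of tuples of these
points. In $\LL$ choose $c_\nu\leq c$ and canonical names $\dot t_\nu$ such
that $c_\nu$ forces $\dot v_\nu=\dot t_\nu$. Because $\alpha\in S$, there is an
uncountable $\Gamma_0$ such that each of the names
$$\sigma_\delta=\{(\dot t_\nu,c_\nu):\nu\in\Gamma_0\cap\delta\}
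\qquad(\delta<\omega_1)$$
belongs to $M_\alpha$. Because $\BB_\alpha$ is ccc, some extension of $c$
forces that the set $\Gamma$ of those $\nu\in\Gamma_0$ with $c_\nu$ in the
generic filter is uncountable. The value of $\sigma_\delta$ is
$\{v_\nu:\nu\in\Gamma\cap\delta\}$, which is dense in $\{v_\nu:\nu\in\Gamma\}$
for large $\delta$. Thus (2) holds and $\KK$ is ccc. The second step of stage
$\alpha$ therefore added an uncountable clique in $X$, contrary to the choice
of $b$.
\end{proof}

From now on $V$ is the model of Lemma~\ref{model}, $g$ is $\QQ$-generic over
$V$, and $W=V[g]$. Conditions are members of $\QQ$. Autohomeomorphisms and
their liftings are always taken from $V$.

\begin{lemma}\label{W}
The following hold in $W$.
\begin{enumerate}
\item Each function in $\omega^\omega$ is bounded by one from $V$. Any family
of fewer than $\kappa$ functions is eventually dominated by one from $V$.
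\item A set which is not meagre in $V$ is not meagre in $W$, and any union of
fewer than $\kappa$ meagre sets is meagre.
\item If $D\subseteq\omega$ is infinite then the sets $y\cap D$, for
$y\in\pow(\omega)\cap V$, represent $\kappa$ classes modulo finite sets.
\item A function which induces $\varphi$ on $B$ is one-to-one off a finite
set, and any two such functions agree off a finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (1) follows from (b) and Lemma~\ref{seal}(2). The second
then follows from the ccc and from MA in $V$.

For (2), let a meagre set be given by $x$ and an interval partition as in
Lemma~\ref{chop}. By (c), some $x'\in V$ agrees with $x$ on infinitely many of
the intervals. By (1), there is an interval partition in $V$ each member of
which includes one of these intervals of agreement. Together with $x'$ it
determines a meagre Borel set, coded in $V$, which covers the given one. This
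gives the first assertion, and the second follows again from the ccc and MA.
The same is then true in any perfect Polish space coded in $V$, since all such
spaces have homeomorphic dense $G_\delta$ subsets.

For (3), take an interval partition in $V$ each member of which meets $D$, and
consider unions of its intervals.

For (4), note that by (c) any infinite family of disjoint pairs has
infinitely many members split by a single set from $V$. If $h$ induces
$\varphi$ on $B$, then every subset of $B$ in $V$ is almost equal to a preimage
under $h$. So $h$ cannot identify infinitely many disjoint pairs. If $h$ and
$h'$ both induce $\varphi$ on $B$ and differ infinitely often then, since they
are finite-to-one, there are infinitely many disjoint pairs $\{h(n),h'(n)\}$.
A set $x\in V$ splitting infinitely many of them contradicts
$h^{-1}[x]=^*h'^{-1}[x]$.
\end{proof}

In $V$, call a family $\FF$ of finite sets {\em rich} if, for every $q\in\QQ$,
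there are arbitrarily large members of $\FF$ each included in a block of $q$.
Any two conditions are $\leq^*$-comparable. Hence the subsets of the blocks
of one condition form a rich family, and if a finite union of families is
rich then so is one of them.

\begin{lemma}\label{rich}
If $\FF$ is rich then densely many $q\in\QQ$ satisfy $q(n)\in\FF$ for all
$n\in\Lambda(q)$. If $f\in\omega^\omega$ then densely many $q\in\QQ$ satisfy
$f(n)<n'$ whenever $n<n'$ belong to $\Lambda(q)$.
\end{lemma}
\begin{proof}
Consider the set of $p\in\PP$ such that either $p(n)\in\FF$ for all
$n\in\Lambda(p)$, or the members of $\FF$ included in blocks of $p$ have
bounded size. It is Borel. It is dense, for if the second alternative fails
then infinitely many blocks can be shrunk to larger and larger members of
$\FF$, and the rest to pairs. By (a) and richness, cofinally many $p_\alpha$
satisfy the first alternative. Any condition is extended by $p_\alpha*s$ for
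one of these and for some $s\in\bigcup_mT_m$. The second assertion is proved
in the same way, since the property in it defines a dense Borel subset of
$\PP$.
\end{proof}

By Ramsey's theorem and Lemma~\ref{rich}, the sets $U(q)$, for $q\in\QQ$,
generate a free ultrafilter $u$ on $\omega$ in $V$. Likewise the sets $U_2(q)$
generate an ultrafilter $u_2$ on $[\omega]^2$. Both $\min$ and $\max$ map $u_2$
to $u$. Moreover, if $A\in u$ then $U(q)\subseteq A$ for densely many $q$. For
$f\in\prod_n[I_n]^2$ let $\tau_f$ be the permutation which transposes each
pair $f(n)$ and fixes all other integers.

\begin{lemma}\label{theta}
In $V$ there is an involution $\theta\in\Aut$ which is induced by $\tau_g$.
It satisfies $\theta(u)=u$ and $N(\theta)=\{u\}$.
\end{lemma}
\begin{proof}
Given $x\in\pow(\omega)\cap V$, choose $q$ such that $U(q)$ is included in $x$
or disjoint from $x$. Modulo finite sets, $\tau_f[x]$ is then the same for all
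$f\leq^*q$. Since $g\leq^*q$ for every $q\in\QQ$, the map $x\mapsto\tau_g[x]$
defines an involutive automorphism of $\pow(\omega)/\mathrm{fin}$ which belongs
to $V$. Let $\theta$ be its dual. It preserves each $U(q)^*$, and so fixes $u$.
On $\omega\setminus U(q)$ it is induced by $\tau_f$ for any $f\leq q$ in $V$,
so $N(\theta)\subseteq\{u\}$. If $\theta$ were trivial then $\tau_g$, and hence
$g$, would belong to $V$ by Lemma~\ref{W}(4). This is impossible because every
condition has incompatible extensions.
\end{proof}

\begin{defin}\label{copy}
Let $q\in\QQ$ and let $z:U(q)\to\omega$ be a one-to-one function in $V$. The
autohomeomorphism $\theta_z$ is equal to $z\theta z^{-1}$ on $(\ran z)^*$ and
to the identity elsewhere. It is called a copy of $\theta$ with support
$(\ran z)^*$.
\end{defin}

Clearly $N(\theta_z)=\{z(u)\}$. Also, $\theta_z$ is induced by the permutation
$\tau^z_g$ which transposes $z(a)$ and $z(b)$ whenever
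$g(n)=\{a,b\}\subseteq U(q)$.

The next five lemmas show that all autohomeomorphisms share with $\theta$ the
property of being induced in $W$. In them $\varphi$ is an arbitrary
autohomeomorphism and $F$ is a lifting of it.

\begin{lemma}\label{borel}
Let $a\in\pow(\omega)\cap V$, $B=F(a)$ and $\lambda<\kappa$. Suppose that in
$W$ there are Borel functions $\psi_i:\pow(a)\to\pow(B)$, for $i<\lambda$, such
that each $x\in\pow(a)\cap V$ satisfies $F(x)=^*\psi_i(x)$ for some $i$. Then
some function in $W$ induces $\varphi$ on $B$.
\end{lemma}
\begin{proof}
Assume that $a$ is infinite, and work in $W$. By Lemma~\ref{W}(2) there is
$\psi=\psi_i$ such that $Z=\{x\in\pow(a)\cap V:F(x)=^*\psi(x)\}$ is not meagre.
Choose a basic open set $O$ such that $Z$ is not meagre in any nonempty open
subset of $O$. By the Kuratowski--Ulam theorem, $(Z\cap O)^2$ is not meagre.
For each of its members $(x,y)$ there are $j,l<\lambda$ and $k\in\omega$ with
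\begin{equation}\label{pex}
\begin{split}
(\psi(x)\mathbin\Delta\psi(y))\setminus k&=\psi_j(x\mathbin\Delta y)\setminus k,\\
(\psi(x)\cap\psi(y))\setminus k&=\psi_l(x\cap y)\setminus k.
\end{split}
\end{equation}
So there are fixed $j$, $l$ and $k$ for which the Borel set defined by
(\ref{pex}) is comeagre in a basic open subset of $O^2$. Let this subset be
given by $x\cap a_0=s$ and $y\cap a_0=t$, where $a_0\subseteq a$ is finite, and
put $a_1=a\setminus a_0$. Take a comeagre set $R\subseteq\pow(a_1)^2$, closed
under finite changes in each coordinate, such that $(s\cup x,t\cup y)$
satisfies (\ref{pex}) for all $(x,y)\in R$. Fix $y_0$ such that
$R_0=\{x:(x,y_0)\in R\}$ is comeagre.

Let $n\in B\setminus k$. For $x,y\subseteq a_1$ let $f(x)$ and $f'(y)$ be the
truth values, in the field with two elements, of $n\in\psi(s\cup x)$ and
$n\in\psi(t\cup y)$. On $R$, the sum $f(x)+f'(y)$ depends only on
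$x\mathbin\Delta y$, and the product $f(x)f'(y)$ depends only on $x\cap y$. The
first fact gives
$$f(x\mathbin\Delta e)+f(x)=f'(y_0\mathbin\Delta e)+f'(y_0)$$
for $x\in R_0$ and finite $e\subseteq a_1$. Let $K$ be the set of $d\in a_1$
for which the right side is $1$ when $e=\{d\}$. Since $f$ is constant on a
comeagre part of some basic open set, $K$ is finite. The function
$f(x)+|x\cap K|$ is invariant under finite changes on $R_0$. By the topological
zero-one law there is a constant $c$ such that $f(x)=c+|x\cap K|$ on a comeagre
subset of $R_0$ closed under finite changes. The displayed equation also gives
a constant $c'$ such that $f'(y)=c'+|y\cap K|$ for all $y=^*y_0$.

Choose such $x$ and $y$ disjoint from $K$. If $d\in K$ then the pairs $(x,y)$,
$(x\cup\{d\},y)$ and $(x,y\cup\{d\})$ have the same intersection. Hence
$cc'=(c+1)c'=c(c'+1)$, and so $c=c'=0$. If $d'$ were a second member of $K$,
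the pair $(x\cup\{d\},y\cup\{d'\})$ would give $1=0$. Therefore, on a comeagre
set, either $f$ is constant or $f(x)$ is the truth value of $d\in x$ for a
single $d$. In the latter case put $h(n)=d$. Letting $n$ vary produces a
partial function $h$ from $B$ to $a$, a set $C\subseteq B$ and a nonmeagre set
$Z'\subseteq Z$ such that
$$F(x)=^*h^{-1}[x]\mathbin\Delta C\quad\mbox{for all }x\in Z'.$$

For $z\in\pow(a)\cap V$ let $\delta(z)=F(z)\mathbin\Delta h^{-1}[z]$. The sets
$w=x\mathbin\Delta z$ with $x\in Z'$ form a nonmeagre subset of $V$ on which
$\delta(w)=^*C\mathbin\Delta\delta(z)$. So for some $j<\lambda$ the Borel set
$$\{w\subseteq a:\psi_j(w)\mathbin\Delta h^{-1}[w]=^*C\mathbin\Delta\delta(z)\}$$
is not meagre. A disjoint family of nonmeagre Borel sets is countable. Hence
$\delta$ takes fewer than $\kappa$ values modulo finite sets.

Now fix $z\in\pow(a)\cap V$ and let $D=F(z)\setminus h^{-1}[z]$. If
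$y\in\pow(\omega)\cap V$ then $y\cap F(z)=^*F(z')$ for some $z'\subseteq z$ in
$V$, and so $y\cap D=^*\delta(z')\cap D$. By Lemma~\ref{W}(3), $D$ is finite.
Thus $F(z)\subseteq^*h^{-1}[z]$ for every such $z$. Since $F(z)$ and
$F(a\setminus z)$ almost cover $B$, while $h^{-1}[z]$ and
$h^{-1}[a\setminus z]$ are disjoint subsets of $B$, it follows that
$F(z)=^*h^{-1}[z]$. In particular $\dom h=^*B$, and $h$ induces $\varphi$ on
$B$.
\end{proof}

\begin{lemma}\label{tree}
Let $c\in V$ be a finite-to-one partial function from $\omega$ to
$2^{<\omega}$. For $r\in2^\omega$ let $A_r=\{k\in\dom c:c(k)\subseteq r\}$.
Then there is $r\in V$ such that some function in $W$ induces $\varphi$ on
$F(A_r)$.
\end{lemma}
\begin{proof}
In $V$ consider the triples $(r,a,x)$ with $x\subseteq a\subseteq A_r$, and
identify each with the point $(r,a,x,F(a),F(x))$ of $(2^\omega)^5$. Join
$(r,a,x)$ to $(r',a',x')$ if
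$$r\neq r',\qquad x\cap a'=x'\cap a,\qquad F(x)\cap F(a')\neq F(x')\cap F(a).$$
This graph is open, because $r\rest l\neq r'\rest l$ implies that
$A_r\cap A_{r'}$ is included in the finite set $c^{-1}[2^{<l}]$.

Suppose that there is an uncountable clique, and let $y$ be the union of the
third coordinates of its members. Each member satisfies $y\cap a=x$, and so
$F(y)\cap F(a)$ and $F(x)$ agree outside some $m\in\omega$. Two members have
the same $m$, $F(a)\cap m$ and $F(x)\cap m$. For these
$F(x)\cap F(a')=F(x')\cap F(a)$, which is a contradiction.

By (d), the vertices are covered in $W$ by independent sets $Z_i$, for
$i<\lambda$, where $\lambda<\kappa$. Let $D_i$ be a countable dense subset of
$Z_i$. Choose $r\in2^\omega\cap V$ which is not the first coordinate of any
member of any $D_i$. For each $m$, every pattern
$(a\cap m,x\cap m,F(x)\cap m)$ which occurs in $Z_i$ is realized by some
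$(r',a',x')\in D_i$. There are finitely many patterns, so there is
$f_i(m)\in\omega$ such that these witnesses can be chosen with
$A_r\cap A_{r'}\subseteq f_i(m)$. By Lemma~\ref{W}(1) there is an increasing
sequence $0=m_0<m_1<\cdots$ in $V$ such that, for each $i$,
$f_i(m_j)\leq m_{j+1}$ for all large $j$.

Let $a$ be the part of $A_r$ in the intervals $[m_j,m_{j+1})$ with $j$ of a
fixed parity. Define Borel functions on $\pow(a)$ by
$$\psi_i(x)=\bigcup\{F(x')\cap F(a):(r',a',x')\in D_i
\mbox{ and }x\cap a'=x'\cap a\}.$$
Suppose that $(r,a,x)\in Z_i$. By independence,
$\psi_i(x)\subseteq F(x)\cap F(a)$. Conversely, let $j$ be large and of the
other parity, and let $(r',a',x')$ be the witness for the pattern of $(r,a,x)$
at $m_j$. Then $a\cap a'\subseteq m_j$, and so $x\cap a'=x'\cap a$. It follows
that $F(x)\cap F(a)\cap m_j\subseteq\psi_i(x)$. Hence
$\psi_i(x)=F(x)\cap F(a)=^*F(x)$. By Lemma~\ref{borel}, $\varphi$ is induced on
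$F(a)$ by a function in $W$. The functions for the two parities together
induce $\varphi$ on $F(A_r)$.
\end{proof}

\begin{lemma}\label{local}
Suppose that $\dot h$ is a name for a function from $B$ to $\omega$ and that
$q_0$ forces that $\dot h$ induces $\varphi$ on $B$. Then in $V$ there are
\begin{itemize}
\item a condition $q\leq q_0$,
\item pairwise disjoint finite sets $Y_n\subseteq B$ and pairwise disjoint
finite sets $X_n\subseteq\omega$, for $n\in\Lambda(q)$,
\item functions $h_t:Y_n\to X_n$, for $n\in\Lambda(q)$ and $t\in[q(n)]^2$,
\item a function $h':B\setminus\bigcup_nY_n\to\omega$
\end{itemize}
such that $q$ forces $\dot h=h'\cup\bigcup_{n\in\Lambda(q)}h_{\dot g(n)}$.
\end{lemma}
\begin{proof}
Write $h^f$ for the value of $\dot h$ at a generic $f\leq q_0$. If $s\in T_m$
and $f*s\leq q_0$, then $h^{f*s}$ also induces $\varphi$ on $B$. By
Lemma~\ref{W}(4) it agrees with $h^f$ off a finite set. Using
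Lemma~\ref{W}(1), choose $q_1\leq q_0$ and $k\in\omega^\omega\cap V$ with
$k(m)>m$ such that, for all generic $f\leq q_1$ and all $m$,
\begin{enumerate}
\item $h^{f*s}$ and $h^f$ agree on $B\setminus k(m)$ whenever $s\in T_m$ and
$f*s\leq q_0$,
\item the image and the preimage of $m$ under $h^f$ are included in $k(m)$.
\end{enumerate}
By (b), $q_1$ may be assumed to seal, for each $m$, the set of conditions
deciding $\dot h\rest m$. After increasing $k$ it is then also true that
\begin{enumerate}\setcounter{enumi}{2}
\item $q_1*(f\rest k(m))$ decides $\dot h\rest m$.
\end{enumerate}
Put $m_0=0$, $m_{i+1}=k(m_i)$ and $J_i=[m_i,m_{i+1})$, with $J_i=\emptyset$ for
$i<0$. Let $y\in B\cap J_i$. By (3), $h^f(y)$ is computed in $V$ from
$f\rest m_{i+2}$. By (1), if $i>0$ it does not change when $f\rest m_{i-1}$ is
replaced by any other sequence of pairs allowed by $q_1$. So it is computed in
$V$ from the restriction of $f$ to $J_{i-1}\cup J_i\cup J_{i+1}$. By (2), it
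belongs to $J_{i-1}\cup J_i\cup J_{i+1}$.

By Lemma~\ref{rich} there is $q\leq q_1$ such that distinct members of
$\Lambda(q)$ lie in intervals $J_i$ whose indices differ by at least $5$. For
$n\in\Lambda(q)\cap J_i$ let
$$Y_n=B\cap(J_{i-1}\cup J_i\cup J_{i+1}),\qquad
X_n=J_{i-2}\cup\dots\cup J_{i+2}.$$
If $f\leq q$ then $f(n)=q(n)$ for $n\notin\Lambda(q)$. Hence $h^f\rest Y_n$
depends only on $f(n)$, and the values of $h^f$ outside the sets $Y_n$ do not
depend on $f$.
\end{proof}

If $q$ is extended, the conclusion remains true once the sets $Y_n$ whose
indices have left $\Lambda(q)$ are added to the domain of $h'$. This will be
done without further mention.

\begin{lemma}\label{nonmeagre}
The ideal $\JJ(\varphi^{-1})$ is not meagre.
\end{lemma}
\begin{proof}
Since the ideal is closed under subsets, it suffices by Lemma~\ref{chop} to
show that it contains a union of infinitely many members of any given interval
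partition in $V$. Let $c$ be constant on each interval, with values listing
$2^{<\omega}$ without repetition. Each $A_r$ is then a union of infinitely many
intervals. Take $r$ from Lemma~\ref{tree} and apply Lemma~\ref{local} with
$B=F(A_r)$.

Choose infinitely many intervals in $A_r$ such that no $X_n$ meets two of
them, and divide them into two infinite families with unions $C_0$ and $C_1$.
The sets $\Lambda_i=\{n\in\Lambda(q):X_n\cap C_i\neq\emptyset\}$ are disjoint.
Since $u$ is an ultrafilter, there are $i<2$ and $q'\leq q$ with
$\Lambda(q')\cap\Lambda_i=\emptyset$. This $q'$ decides the restriction of
$\dot h$ to $\dot h^{-1}[C_i]$. So a function in $V$ induces $\varphi$ on
$F(C_i)$, which means that $C_i\in\JJ(\varphi^{-1})$.
\end{proof}

\begin{lemma}\label{global}
Every autohomeomorphism in $V$ is induced by a bijection in $W$ between
cofinite subsets of $\omega$.
\end{lemma}
\begin{proof}
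It is enough to show, for arbitrary $\varphi$, that $\varphi^{-1}$ is induced
on $\omega$ by some function in $W$. Indeed, by Lemma~\ref{W}(4), functions
inducing $\varphi$ and $\varphi^{-1}$ are inverse to each other off a finite
set.

Work first in $V$. Let $\JJ=\JJ(\varphi^{-1})$, and for $C\in\JJ$ choose
$e_C:C\to\omega$ inducing $\varphi^{-1}$ on $C$. Say that $C$ and $C'$
{\em conflict} at $k$ if $k\in C\cap C'$ and $e_C(k)\neq e_{C'}(k)$. Let
$\Omega=\prod_j([\omega]^{4^{j+1}}\times2)$, with discrete factors, and write
$w(j)=(K^w_j,\varepsilon^w_j)$ for $w\in\Omega$. Join two members $(C,w)$ and
$(C',w')$ of $\JJ\times\Omega$ if $w\neq w'$ and, for the least $j$ with
$w(j)\neq w'(j)$, the sets $K^w_j$ and $K^{w'}_j$ are equal and $C$ and $C'$
conflict at each of their points. This graph is open if $C$ is identified with
$e_C$, regarded as a sequence in $\omega\cup\{\mathrm{undefined}\}$.

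Suppose that $Z$ is an uncountable clique. For $(C,w)\in Z$ the set $K^w_j$ is
determined by $\varepsilon^w_0,\dots,\varepsilon^w_{j-1}$, so at most $2^j$
sets occur as $K^w_j$. Since $\sum_{i\leq j}4^i<4^{j+1}$, it is possible to
choose recursively, for each $j$ and each of these sets, a subset of size $2^j$
in such a way that all the chosen subsets are disjoint. Let $c$ map each subset
chosen at level $j$ bijectively onto the binary sequences of length $j$. Then
$c$ is finite-to-one and, for each $r\in2^\omega$, any two members of $Z$
conflict at a point of $A_r$.

By Lemma~\ref{tree} there are $r\in V$ and $h\in W$ inducing $\varphi$ on
$F(A_r)$. For $C\in\JJ$ the composition $h\circ e_C$ induces the identity on
$C\cap A_r$. By Lemma~\ref{W}(4) there is $m$ such that, for all
$k\in C\cap A_r\setminus m$, the value $e_C(k)$ is the unique preimage of $k$
under $h$. Since $Z$ is still uncountable in $W$, two of its members have the
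same $m$ and the same $e_C\rest m$. They do not conflict on $A_r$, which is a
contradiction.

By (d), $\JJ\times(\Omega\cap V)$ is covered in $W$ by fewer than $\kappa$
independent sets $Z_i$. Work in $W$. By Lemma~\ref{W}(2), for each $C\in\JJ$
there are $i$ and a finite sequence $\sigma$ such that $\{w:(C,w)\in Z_i\}$ is
dense in the basic open set determined by $\sigma$. By Lemmas~\ref{nonmeagre}
and \ref{W}(2), the same $i$ and $\sigma$ serve for all $C$ in a nonmeagre set
$\mathcal K\subseteq\JJ$. Let $j=|\sigma|$. No two members of $\mathcal K$
conflict on a set $K$ of size $4^{j+1}$, since otherwise suitable extensions of
$\sigma^\frown(K,0)$ and $\sigma^\frown(K,1)$ would give an edge in $Z_i$.

There is therefore a finite set $K$, possibly empty, of the largest size for
which there are nonmeagre $\mathcal K_0,\mathcal K_1\subseteq\mathcal K$ such
that each member of $\mathcal K_0$ conflicts with each member of
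$\mathcal K_1$ at every point of $K$. After removing countably many meagre
sets, it may be assumed that each set $\{C\in\mathcal K_l:e_C(k)=n\}$ is empty
or nonmeagre. By maximality, no member of $\mathcal K_0$ then conflicts with a
member of $\mathcal K_1$ outside $K$. The set $\bigcup\mathcal K_1$ is
cofinite, because $\mathcal K_1$ is not meagre. For $k$ in this set let
$e(k)=e_C(k)$ for some $C\in\mathcal K_1$ containing $k$.

The function $e$ almost extends $e_C$ for every $C\in\mathcal K_0$. Hence, for
$x\in\pow(\omega)\cap V$, the set $e^{-1}[F(x)]\mathbin\Delta x$ is almost
disjoint from every member of $\mathcal K_0$. Since $\mathcal K_0$ is not
meagre, this set is finite. So $e$ induces $\varphi^{-1}$.
\end{proof}

\begin{theor}\label{main}
Let $\kappa\geq\aleph_2$ be regular in $\LL$. There is a ccc extension of
$\LL$ which satisfies MA${}+\cc=\kappa$ and in which there is an involution
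$\theta\in\Aut$, nontrivial at exactly one point, such that every
$\varphi\in\Aut$ has the form
$$\varphi=\theta_1\circ\dots\circ\theta_r\circ\psi,$$
where $r\in\omega$, $\psi$ is trivial, and $\theta_1,\dots,\theta_r$ are copies
of $\theta$ with disjoint supports. In particular, $N(\varphi)$ is finite for
every $\varphi$, and $\Aut$ is generated by $\Triv\cup\{\theta\}$.
\end{theor}
\begin{proof}
The extension is $V$, and $\theta$ is given by Lemma~\ref{theta}. Let
$\varphi\in\Aut$. By Lemma~\ref{global} there are cofinite sets $A$ and $B$, a
name $\dot h$ and a condition forcing that $\dot h$ is a bijection from $B$ to
$A$ which induces $\varphi$. Let $q$, $Y_n$, $X_n$, $h_t$ and $h'$ be given by
Lemma~\ref{local}. Changing the pair $g(n)$ within $q(n)$ alters this bijection
only on $Y_n$. So the functions $h_t$, for $t\in[q(n)]^2$, are one-to-one and
have a common range. Replace $X_n$ by this range.

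For each $x\subseteq\omega$ in $V$, the set $\dot h^{-1}[x]$ is forced by $q$
to belong to $V$. Hence densely many $q'\leq q$ decide it, and such a $q'$
satisfies
\begin{equation}\label{decide}
h_t^{-1}[x]=h_{t'}^{-1}[x]\quad\mbox{for all }n\in\Lambda(q')
\mbox{ and }t,t'\in[q'(n)]^2.
\end{equation}
The rest of the argument takes place in $V$ and uses (\ref{decide}) to
determine the functions $h_t$.

\begin{claim}
After extending $q$, there is $d\in\omega$ such that $h_t$ and $h_{t'}$ differ
at no more than $d$ points whenever $n\in\Lambda(q)$ and $t,t'\in[q(n)]^2$.
\end{claim}

Call a subset $R$ of such a block $q(n)$ {\em $d$-narrow} if this bound holds
for all $t,t'\in[R]^2$. If the $d$-narrow sets are rich for some $d$, the claim
follows from Lemma~\ref{rich}. Suppose not. A set with at least four elements
is $d$-narrow if all its four-element subsets are. So, by Ramsey's theorem,
for each $d$ the subsets of blocks of $q$ having no $d$-narrow subset of size
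four form a rich family.

Let $\FF$ consist of the sets $R\subseteq q(n)$, with $n\in\Lambda(q)$, for
which there is $x_R\subseteq X_n$ such that each four-element subset of $R$
includes pairs $t$ and $t'$ with $h_t^{-1}[x_R]\neq h_{t'}^{-1}[x_R]$. If $h_t$
and $h_{t'}$ differ at more than $d$ points, then a uniformly random subset of
$X_n$ is invariant under $h_{t'}h_t^{-1}$ with probability at most $2^{-d/2}$.
Hence, if $\binom m4 2^{-d/2}<1$, every set of size $m$ with no $d$-narrow
subset of size four belongs to $\FF$. It follows that $\FF$ is rich. Choose
$q_1\leq q$ with $q_1(n)\in\FF$ for all $n\in\Lambda(q_1)$, and let $x$ be the
union of the sets $x_{q_1(n)}$. Since the $X_n$ are disjoint, no $q'\leq q_1$
satisfies (\ref{decide}) for this $x$. This contradiction proves the claim.

\medskip
For each $n\in\Lambda(q)$ let $k_n$ be one of the functions $h_t$ with
$t\in[q(n)]^2$, and put $\rho_t=h_tk_n^{-1}$ for $t\in[q(n)]^2$. This is a
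permutation of $X_n$ moving at most $d$ points. The $k_n$ are kept fixed when
$q$ is extended. By Ramsey's theorem and Lemma~\ref{rich}, it may be assumed
that there are $e\leq d$ and a permutation $\sigma$ of $e$, without fixed
points, such that for every $t\in U_2(q)$ the points moved by $\rho_t$ are
$x_0(t)<\dots<x_{e-1}(t)$ and
$$\rho_t(x_i(t))=x_{\sigma(i)}(t).$$
By Lemmas~\ref{er} and \ref{rich}, and because the $X_n$ are disjoint, it may
further be assumed that each $x_i$ is a one-to-one function of $\pi_i$ on
$U_2(q)$. Here $\pi_i(t)$ is one of the following, the same for all $t$: the
index of the block including $t$, or $\min t$, or $\max t$, or $t$ itself. Let
$\Gamma$ be the set of $i<e$ for which $\pi_i$ is not the index of the block.

\begin{claim}
If $i\in\Gamma$ then $x_i(u_2)=x_{\sigma(i)}(u_2)$.
\end{claim}

Given $x\subseteq\omega$, choose $q'\leq q$ satisfying (\ref{decide}). By
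Lemma~\ref{rich} it may be assumed that $|q'(n)|\geq2e+2$ for all
$n\in\Lambda(q')$. Fix such an $n$ and $t\in[q'(n)]^2$, and consider $e+1$
disjoint pairs $t'\subseteq q'(n)$. If $j\notin\Gamma$ then
$x_j(t')=x_j(t)\neq x_i(t)$. If $j\in\Gamma$ then $x_j$ takes different values
at disjoint pairs, so $x_j(t')=x_i(t)$ for at most one of them. Hence
$\rho_{t'}$ fixes $x_i(t)$ for one of these pairs $t'$. By (\ref{decide}),
$\rho_t^{-1}[x]=\rho_{t'}^{-1}[x]$, and therefore $x_i(t)\in x$ if and only if
$x_{\sigma(i)}(t)\in x$. This holds for all $t$ in the member $U_2(q')$ of
$u_2$, and the claim is proved.

\medskip
Let $i\in\Gamma$. If $x_{\sigma(i)}=f\circ x_i$ on $U_2(q)$ for some $f$, then
$f$ fixes the ultrafilter $x_i(u_2)$. By Lemma~\ref{katetov} this would give
$x_{\sigma(i)}(t)=x_i(t)$ for some $t$, which is false. For the same reason
$x_i$ is not a function of $x_{\sigma(i)}$. Among the four possibilities for
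$\pi_i$ and $\pi_{\sigma(i)}$, this leaves only
$$\{\pi_i,\pi_{\sigma(i)}\}=\{\min,\max\}.$$
In particular $\sigma$ preserves $\Gamma$, and hence also its complement.

For $i\in\Gamma$ write $x_i=z_i\circ\pi_i$, where $z_i$ is one-to-one on a set
in $\pi_i(u_2)=u$. By Lemma~\ref{katetov}, $q$ can be extended so that all the
$z_i$ are defined on $U(q)$ and any two of them either agree on $U(q)$ or map
it to disjoint sets. Restrict them to $U(q)$. Claim~2 says that
$z_i(u)=z_{\sigma(i)}(u)$, and so $z_i=z_{\sigma(i)}$. Since the functions
$x_i$ are distinct, an index $i\in\Gamma$ is determined by $z_i$ and $\pi_i$.
Consequently $\sigma$ acts on $\Gamma$ by transpositions, one for each of the
distinct functions among the $z_i$.

Call these functions $\zeta_1,\dots,\zeta_r$; their ranges are disjoint. For
$n\in\Lambda(q)$ and $t=\{a,b\}\subseteq q(n)$ it has been shown that
$$h_t=\big(\zeta_1(a)\ \zeta_1(b)\big)\circ\dots\circ
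\big(\zeta_r(a)\ \zeta_r(b)\big)\circ\rho^n\circ k_n,$$
where $\rho^n$ is the part of $\rho_t$ which moves the points $x_j(t)$ with
$j\notin\Gamma$. The permutation $\rho^n$ does not depend on $t$. So
$k=h'\cup\bigcup_{n\in\Lambda(q)}\rho^nk_n$ is a bijection from $B$ to $A$ which
belongs to $V$, and $q$ forces that
$$\dot h=\tau^{\zeta_1}_{\dot g}\circ\dots\circ\tau^{\zeta_r}_{\dot g}\circ k.$$
Let $\psi$ be the trivial autohomeomorphism given by $k$. Then $\varphi$ and
$\theta_{\zeta_1}\circ\dots\circ\theta_{\zeta_r}\circ\psi$ are induced by the
same function, and so they are equal. It follows that
$N(\varphi)=\{\psi^{-1}(\zeta_l(u)):1\leq l\leq r\}$.

Finally, let $\theta_z$ be any copy of $\theta$. Some permutation of $\omega$
agrees with $z$ on a set in $u$; let $\chi$ be the autohomeomorphism which it
induces. The involutions $\theta_z$ and $\chi\theta\chi^{-1}$ fix $z(u)$, agree
on a neighbourhood of this point, and have no other point of nontriviality.
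Their product is therefore trivial, and $\theta_z$ belongs to the group
generated by $\Triv\cup\{\theta\}$.
\end{proof}

\section{Remarks and Open Questions}

The finiteness in Theorem~\ref{main} cannot be improved to a bound. If
$N(\varphi)$ is not empty, then letting $\varphi$ act on each of $m$ disjoint
infinite sets partitioning $\omega$ gives an autohomeomorphism with at least
$m$ points of nontriviality. Nor can the range of $\kappa$ be enlarged: MA
implies that $\cc$ is regular, and the conclusion implies $|\Aut|=\cc$, which
is false under CH.

The theorem also determines how $\Triv$ sits inside $\Aut$. Let $\mathcal O$
be the orbit of $u$ under $\Triv$.

\begin{corol}
In the model of Theorem~\ref{main}, all $\varphi,\psi\in\Aut$ satisfy
$$N(\varphi\psi)=N(\psi)\mathbin\Delta\psi^{-1}[N(\varphi)].$$
The map $\Triv\cdot\varphi\mapsto N(\varphi)$ is a bijection from the right
cosets of $\Triv$ onto the finite subsets of $\mathcal O$. There is exactly
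one group strictly between $\Triv$ and $\Aut$. It has index two and consists
of those $\varphi$ for which $|N(\varphi)|$ is even.
\end{corol}
\begin{proof}
Near a point $v\in N(\varphi)$, the map $\varphi$ agrees with
$\chi\theta\chi'$ for trivial $\chi$ and $\chi'$ with $\chi'(v)=u$. Suppose
that $v\in N(\psi)$ and $\psi(v)\in N(\varphi)$. Then $\varphi\psi$ agrees near
$v$ with $\chi_1\theta\chi_2\theta\chi_3$, where the $\chi_i$ are trivial,
$\chi_3(v)=u$ and $\chi_2(u)=u$. By Lemma~\ref{katetov}, $\chi_2$ is the
identity near $u$, so $v\notin N(\varphi\psi)$. The other cases of the formula
are immediate. Applying it to $\varphi=(\varphi\psi^{-1})\psi$ shows that
$N(\varphi)=N(\psi)$ if and only if $\varphi\psi^{-1}$ is trivial. Products of
copies of $\theta$ with disjoint supports realize all finite subsets of
$\mathcal O$.

A group $G\supseteq\Triv$ is thus determined by the family
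$\mathcal N=\{N(\varphi):\varphi\in G\}$. Since $\Triv$ acts transitively on
the subsets of $\mathcal O$ of each finite size, membership in $\mathcal N$
depends only on size. Every autohomeomorphism preserves $\mathcal O$, so the
formula now shows that $\mathcal N$ is closed under $\Delta$. If $\mathcal N$
has a nonempty member then it has one of size two, and so it contains all sets
of even size. If it also has a member of odd size then $G=\Aut$. Finally, the
formula shows that the parity of $|N(\varphi)|$ is a homomorphism.
\end{proof}

In particular, the existence of a nontrivial autohomeomorphism does not imply
that $\Aut$ is simple. This answers one of the two forms of Question 2 of
\cite{hvm}; the form which assumes a nowhere trivial autohomeomorphism is not
addressed here. The corollary suggests the following question.

\begin{quest}
Is it consistent that $\Triv$ is a maximal proper subgroup of $\Aut$?
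\end{quest}

Martin's Axiom was used to show that fewer than $\cc$ meagre sets have a
meagre union, and the proof depends on this.

\begin{quest}
Is it consistent that $\cc$ is singular, that $\Aut\neq\Triv$, and that
$N(\varphi)$ is finite for every $\varphi\in\Aut$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{blass}
A.~Blass, {\em Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, pp.~395--489.

\bibitem{bd}
W.~Brian and A.~Dow, {\em A parametrized $\diamondsuit$ for the Laver property
and nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$},
arXiv:2601.19999, 2026.

\bibitem{dfv}
B.~De Bondt, I.~Farah, and A.~Vignati, {\em Trivial isomorphisms between
reduced products}, arXiv:2307.06731.

\bibitem{dow}
A.~Dow, {\em Automorphisms of $\mathcal P(\omega)/\mathrm{fin}$ and large
continuum}, Ann. Pure Appl. Logic {\bf 176} (2025).

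\bibitem{ds1}
A.~Dow and S.~Shelah, {\em Tie-points and fixed-points in $\mathbb N^*$},
Topology Appl. {\bf 155} (2008), 1661--1671.

\bibitem{ds2}
A.~Dow and S.~Shelah, {\em More on tie-points and homeomorphism in
$\mathbb N^*$}, Fund. Math. {\bf 203} (2009), 191--210. Numbering as in
arXiv:0711.3038.

\bibitem{er}
P.~Erd\H{o}s and R.~Rado, {\em A combinatorial theorem}, J. London Math. Soc.
{\bf 25} (1950), 249--255.

\bibitem{farah}
I.~Farah, {\em Analytic quotients}, Mem. Amer. Math. Soc. {\bf 148} (2000),
no.~702.

\bibitem{hvm}
K.~P. Hart and J.~van Mill, {\em Problems on $\beta\mathbb N$},
arXiv:2205.11204, version of October 2024.

\bibitem{jensen}
R.~B. Jensen, {\em The fine structure of the constructible hierarchy}, Ann.
Math. Logic {\bf 4} (1972), 229--308.

\bibitem{kat}
M.~Kat\v{e}tov, {\em A theorem on mappings}, Comment. Math. Univ. Carolinae
{\bf 8} (1967), 431--433.

\bibitem{moore}
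J.~T. Moore, {\em Some remarks on the Open Coloring Axiom}, Ann. Pure Appl.
Logic {\bf 172} (2021).

\bibitem{rudin}
W.~Rudin, {\em Homogeneity problems in the theory of \v{C}ech
compactifications}, Duke Math. J. {\bf 23} (1956), 409--419.

\bibitem{shelah}
S.~Shelah, {\em Proper forcing}, Lecture Notes in Math. 940, Springer, 1982.

\bibitem{ss88}
S.~Shelah and J.~Stepr\={a}ns, {\em PFA implies all automorphisms are
trivial}, Proc. Amer. Math. Soc. {\bf 104} (1988), 1220--1225.

\bibitem{ss94}
S.~Shelah and J.~Stepr\={a}ns, {\em Somewhere trivial autohomeomorphisms}, J.
London Math. Soc. (2) {\bf 49} (1994), 569--580; arXiv:math/9308214.

\bibitem{ss02}
S.~Shelah and J.~Stepr\={a}ns, {\em Martin's Axiom is consistent with the
existence of nowhere trivial automorphisms}, Proc. Amer. Math. Soc. {\bf 130}
(2002), 2097--2106.

\bibitem{step}
J.~Stepr\={a}ns, {\em The autohomeomorphism group of the \v{C}ech--Stone
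compactification of the integers}, Trans. Amer. Math. Soc. {\bf 355} (2003),
4223--4240.

\bibitem{tod}
S.~Todor\v{c}evi\'c, {\em Partition problems in topology}, Contemp. Math. 84,
Amer. Math. Soc., 1989.

\bibitem{vel}
B.~Veli\v{c}kovi\'c, {\em OCA and automorphisms of
$\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. {\bf 49} (1993), 1--13.

\end{thebibliography}
\end{document}
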